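\documentclass[11pt,reqno,letterpaper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title[An explicit lacunary sequence]{An explicit lacunary sequence whose reciprocal sums represent all rational numbers in $[0,2]$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Van Doorn and Kova\v{c} disproved a conjecture of Bleicher and Erd\H{o}s by finding lacunary sequences whose finite reciprocal sums include every rational number in $[0,2]$. We give a one-page proof of their main theorem, including the optimal lacunarity parameter and the infinitude of representations. The sequence is given by a formula. A rational number is represented by expanding it in the mixed radix system with bases $2^{k+1}-2$ and writing each digit in binary. Their theorems on longest intervals and on large jumps also follow quickly.
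\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

Bleicher and Erd\H{o}s \cite[Conjecture 4]{BE76} conjectured that, if the consecutive ratios of a sequence of positive integers stay above a constant greater than $1$, then the finite sums of its distinct reciprocals miss a rational number in every open interval. The problem is repeated in \cite[p.~58]{EG80} and is listed as Problem \#355 in \cite{EP}. It was settled by van Doorn and Kova\v{c} \cite{vDK}, whose terminology we adopt.

\begin{definition}
Given $\lambda>1$, call a sequence of positive integers $(n_i)_{i=1}^{\infty}$ \emph{$\lambda$-lacunary} if $n_{i+1}\geqslant\lambda n_i$ for all $i$. A \emph{representation} of a number $q$ is a finite, possibly empty, set $T\subset\mathbb{N}$ with $q=\sum_{i\in T}1/n_i$. The numbers having a representation form the set $P((1/n_i)_{i=1}^{\infty})$.
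\end{definition}

Our purpose is to give a simpler proof of their main result, \cite[Theorem 1]{vDK}.\footnote{Results from \cite{vDK} are numbered as in its arXiv version.}

\begin{theorem}[van Doorn and Kova\v{c}]\label{thm01}
\leavevmode
\begin{enumerate}[(a)]
\item\label{ita}
If $1<\lambda<2$, then some $\lambda$-lacunary sequence $(n_i)_{i=1}^{\infty}$ satisfies $P((1/n_i)_{i=1}^{\infty})\supseteq[0,2]\cap\mathbb{Q}$.

\item\label{itb}
One can require in addition that $n_{i+1}/n_i\to2$ and that each $q\in(0,2]\cap\mathbb{Q}$ has infinitely many representations.

\item\label{itc}
If $(n_i)_{i=1}^{\infty}$ is $2$-lacunary, then each non-empty open interval contains a rational number outside $P((1/n_i)_{i=1}^{\infty})$.
\end{enumerate}
\end{theorem}

Part \ref{itc} is proved in Section \ref{sec:nec}. In Section \ref{sec:thm01} we show that, as soon as $2-2^{-K}\geqslant\lambda$, parts \ref{ita} and \ref{itb} hold for the sequence of numbers
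\begin{equation}\label{eq:formula}
2^{j}\,(2^{K+1}-1)(2^{K+2}-1)\cdots(2^{k}-1),\qquad k\geqslant K,\quad 0\leqslant j\leqslant k.
\end{equation}
The idea is that the numbers $2^{k+1}-2$, used as the bases of a mixed radix system, have two useful properties at once. Their partial products are eventually divisible by any given positive integer, so every rational number has a finite expansion, as in the factorial number system. They also lie just below powers of $2$, so splitting the digits into bits produces denominators whose consecutive ratios are close to $2$.

The introduction of \cite{vDK} states two further theorems. They play no role in the proof of Theorem \ref{thm01}, but Sections \ref{sec:thm02} and \ref{sec:thm03} show that the simpler method reaches them too. For $1<\lambda<2$ put
\begin{equation}\label{eq:ai}
a_1:=1,\qquad a_{i+1}:=\lceil\lambda a_i\rceil,\qquad\text{so that}\quad \lambda a_i\leqslant a_{i+1}\leqslant 2a_i.
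\end{equation}
Let $R(\lambda)$ denote the supremum of the lengths of intervals whose rational points can all be represented by a single $\lambda$-lacunary sequence.

\begin{theorem}[van Doorn and Kova\v{c}]\label{thm02}
If $1<\lambda<2$, then $R(\lambda)=\sum_{i=1}^{\infty}1/a_i$.
\end{theorem}

\begin{theorem}[van Doorn and Kova\v{c}]\label{thm03}
If $\Lambda\geqslant2$ and $1<\lambda<\Lambda/(\Lambda-1)$, then some $\lambda$-lacunary sequence $(n_i)_{i=1}^{\infty}$ has $n_{i+1}>\Lambda n_i$ infinitely often and represents every rational number in $[0,\sum_{i=1}^{\infty}1/n_i)$.
\end{theorem}

Let us compare our argument with the one in \cite{vDK}, the only earlier proof of Theorem \ref{thm01} that we know. There, parts \ref{ita} and \ref{itb} rest on three auxiliary results:
\begin{itemize}
\item a lemma on the gaps between subset sums \cite[Lemma 7]{vDK}, akin to results of Graham \cite{G64};
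\item a representability criterion \cite[Proposition 8]{vDK}, applied a second time, to tails of the sequence, to get infinitely many representations;
\item a construction of chains of divisors $1,2,\ldots,2^a,Q^b,2Q^b,\ldots,2^aQ^b$, with $a$ and $b$ supplied by the density of an irrational rotation \cite[Lemma 10]{vDK}.
\end{itemize}
We need none of the three. Euler's theorem and division with remainder suffice, and a single identity, \eqref{eq:expansion} below, exhibits infinitely many representations of every rational $q\in(0,2]$. For part \ref{itc}, van Doorn and Kova\v{c} use the compactness of the set of all finite and infinite subsums, and extend a theorem of Kakeya \cite{Kak14} to show that its interior is empty unless the sequence eventually doubles \cite[Lemma 4 and Corollary 5]{vDK}. We only compare two finite sums.

Several ingredients are borrowed. The general shape of \eqref{eq:formula}, with long runs of doublings and with terms divisible by all their predecessors, comes from \cite{vDK}. So do the device of subtracting one small unit fraction from $q$ before representing it and, in part \ref{itc}, the remark about prime divisors. Comparing two sums at the first index where they differ is classical and is used in \cite{vDK} as well. Mixed radix expansions, and the divisibility condition that makes them terminate for rational numbers, are due to Cantor \cite{Can69}. Obtaining unit fractions from the binary digits of a quotient and a remainder is the \emph{binary remainder method}, used by Stewart \cite{Ste54} and by Eppstein \cite{Epp21}. Eppstein applies it to sets that are closed under doubling and contain a multiple of every positive integer; such sets are never lacunary. What we add is the choice of bases that lets one iterate this method along a lacunary sequence, and the observation that in part \ref{itc} it is enough to look immediately to the left of one finite sum.

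%%%%%

\section{A necessary condition}
\label{sec:nec}

\begin{proposition}\label{prop:nec}
If a sequence of positive integers $(n_i)_{i=1}^{\infty}$ represents every rational number in a non-empty interval $(\alpha,\beta)$, then $n_{i+1}<2n_i$ for some $i$.
\end{proposition}

\begin{proof}
Suppose that $n_{i+1}\geqslant2n_i$ for all $i$. Every large prime is the denominator of a reduced fraction in $(\alpha,\beta)$, and so it divides some $n_i$. Hence $n_{i+1}=2n_i$ cannot hold for all large $i$, and comparison with a geometric series gives
\[ g_i:=\frac{1}{n_i}-\sum_{j>i}\frac{1}{n_j}>0\quad\text{for every } i\in\mathbb{N}. \]

Let $q'<q$ be rational numbers in $(\alpha,\beta)$ with representations $T'$ and $T$, and let $\ell$ be the least index lying in exactly one of these two sets. The sum that contains $1/n_\ell$ exceeds the other one by at least $g_\ell$. Therefore $\ell\in T$ and
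\[ q-q'\geqslant\min_{i\in T}g_i>0. \]
Fixing $q$ and $T$ and letting $q'$ tend to $q$, we reach a contradiction.
\end{proof}

%%%%%

\section{Proof of Theorem \ref{thm01}}
\label{sec:thm01}

\begin{proof}[Proof of Theorem \ref{thm01}]
Part \ref{itc} is Proposition \ref{prop:nec}. For parts \ref{ita} and \ref{itb}, choose $K\in\mathbb{N}$ with $2-2^{-K}\geqslant\lambda$ and put
\[ N_k:=2^k\prod_{j=K+1}^{k}(2^j-1)\quad\text{for } k\geqslant K. \]
Thus $N_K=2^K$, while for $k>K$ we have $N_k=b_kN_{k-1}$ with $b_k:=2^{k+1}-2$. Every positive integer divides $N_m$ for all large $m$, because, by Euler's theorem, its odd part divides $2^j-1$ for infinitely many $j$.

Let \emph{row $k$} be the list of integers
\[ \frac{N_k}{2^k},\ \frac{N_k}{2^{k-1}},\ \ldots,\ \frac{N_k}{2},\ N_k, \]
and form $(n_i)_{i=1}^{\infty}$ by writing out rows $K,K+1,K+2,\ldots$ in turn. The ratio of consecutive terms is $2$ within a row, and it is $b_k/2^k=2-2^{1-k}\geqslant\lambda$ on passing from row $k-1$ to row $k$. So the sequence is $\lambda$-lacunary and $n_{i+1}/n_i\to2$.

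The empty set represents $0$. Let $q\in(0,2]$ be rational and take any $m>K$ for which $qN_m$ is an integer. Divide $qN_m-1$ by $b_m$, then divide the quotient by $b_{m-1}$, and continue down to $b_{K+1}$. If $d_m,\ldots,d_{K+1}$ are the remainders and $d_K\geqslant0$ is the last quotient, then
\begin{equation}\label{eq:expansion}
q=\frac{d_K}{N_K}+\cdots+\frac{d_{m-1}}{N_{m-1}}+\frac{d_m+1}{N_m}.
\end{equation}
The numerator over $N_k$ is less than $2^{k+1}$: for $k>K$ it is at most $b_k$, while $d_K<qN_K\leqslant2^{K+1}$. Writing it in binary turns the fraction into a sum of distinct numbers $2^j/N_k$ with $0\leqslant j\leqslant k$, and these are reciprocals of terms from row $k$. We have thus represented $q$. Since $d_m+1>0$, the last row used is row $m$, so the infinitely many choices of $m$ give different representations.
\end{proof}

As an example, take $\lambda=3/2$ and $K=1$. The bases are $6,14,30,\ldots$ and the sequence, with its rows separated by semicolons, begins
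\[ 1,2;\quad 3,6,12;\quad 21,42,84,168;\quad 315,630,1260,2520,5040;\quad\ldots. \]
For $q=4/5$ we may take $m=4$, so that $qN_m-1=4031$. The divisions $4031=30\cdot134+11$, $134=14\cdot9+8$, and $9=6\cdot1+3$ give
\[ \frac45=\frac12+\frac{3}{12}+\frac{8}{168}+\frac{12}{5040}
=\frac12+\Big(\frac16+\frac1{12}\Big)+\frac1{21}+\Big(\frac1{630}+\frac1{1260}\Big). \]

%%%%%

\section{Proof of Theorem \ref{thm02}}
\label{sec:thm02}

In \cite{vDK} this theorem requires a second lemma on divisors and a repetition of the construction. It can instead be deduced from Theorem \ref{thm01} by scaling.

\begin{proof}[Proof of Theorem \ref{thm02}]
As noted in \cite{vDK}, every $\lambda$-lacunary sequence satisfies $n_i\geqslant a_i$, whence $R(\lambda)\leqslant\sum_{i=1}^{\infty}1/a_i$.

Now let $(n_i)_{i=1}^{\infty}$ be the sequence from Section \ref{sec:thm01}, which has $n_1=1$. For any $t\in\mathbb{N}$ the sequence
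\[ a_1,\ \ldots,\ a_{t-1},\ a_t,\ a_tn_2,\ a_tn_3,\ \ldots \]
is $\lambda$-lacunary, and its tail starting at $a_t$ represents all rational numbers in $[0,2/a_t]$. Suppose that $i<t$ and that the tail starting at $a_{i+1}$ represents those in $[0,L]$, where $L\geqslant2/a_{i+1}$. Then $L\geqslant1/a_i$ by \eqref{eq:ai}, so the tail starting at $a_i$ represents those in
\[ [0,L]\cup[1/a_i,L+1/a_i]=[0,L+1/a_i], \]
and $L+1/a_i\geqslant2/a_i$. Descending to $i=1$ gives $R(\lambda)\geqslant\sum_{i=1}^{t}1/a_i$, and we let $t\to\infty$.
\end{proof}

%%%%%

\section{Proof of Theorem \ref{thm03}}
\label{sec:thm03}

As in \cite{vDK}, each large jump is followed by a stretch of slow growth. Here this amounts to inserting digits that are written as sums of the numbers $a_i$ instead of in binary.

\begin{proof}[Proof of Theorem \ref{thm03}]
Note that $\lambda<2$. Since $a_{i+1}/a_i\to\lambda$ and $\sum_{j=0}^{\infty}\lambda^{-j}=\lambda/(\lambda-1)>\Lambda$, we can fix $t$ such that
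\[ s:=a_1+\cdots+a_t>\Lambda a_t. \]
By \eqref{eq:ai} and induction on $i$, we have $a_{i+1}\leqslant1+a_1+\cdots+a_i$, and the subset sums of $a_1,\ldots,a_i$ are all the integers from $0$ to $a_1+\cdots+a_i$.

Modify the sequence from Section \ref{sec:thm01} by doing the following, in turn, for each $k$ such that $a_1\cdots a_t$ divides $N_k$; this includes all large $k$. If row $k$ currently ends with $N$, insert after it the new row
\[ \frac{sN}{a_t},\ \frac{sN}{a_{t-1}},\ \ldots,\ \frac{sN}{a_1}=sN, \]
and multiply all later rows by $s$. The new terms are integers, because $N_k$ divides $N$. The first of them exceeds $\Lambda N$, the ratios within the new row are at least $\lambda$, and all other ratios are as before. We thus obtain a $\lambda$-lacunary sequence with infinitely many ratios above $\Lambda$.

If a row of either kind ends with $N'$, then it represents all multiples of $1/N'$ from $0$ up to the sum of its reciprocals. If the preceding row ends with $N$, then $N$ divides $N'$, and this sum is at least $1/N$, being either $(b_k+1)/(b_kN)$ or $s/(sN)$. By induction, the terms up to the end $N'$ of any row represent all multiples of $1/N'$ from $0$ up to the sum of their reciprocals. Every positive integer divides all sufficiently late row ends, so every rational number in $[0,\sum_{i=1}^{\infty}1/n_i)$ is represented.
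\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
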